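\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dnn}{\mathrm{N}}
\newcommand{\nnlen}{\ell_{\mathrm{N}}}
\newcommand{\nndist}{\mathbf{d}_{\mathrm{N}}}
\newcommand{\sqdist}{\mathbf{d}_{\mathrm{sq}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\adist}{\mathbf{d}_{\mathcal{A}}}
\newcommand{\hdist}{\mathbf{d}_{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Simple Proof that Nearest Neighbor Distances\\ Can Be Approximated in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
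\maketitle

\begin{abstract}
The nearest neighbor metric of a finite set $P\subset\R^d$ measures a path by integrating the distance to $P$ along it. Cohen, Fasy, Miller, Nayyeri, Sheehy and Velingker gave a near-linear time $(1+\eps)$-approximation algorithm for this metric, based on quality meshing. Chu, Miller and Sheehy later showed, using an embedding into a box and Kirszbraun's extension theorem, that between points of $P$ the metric is a graph distance.

We give a short, elementary proof of the approximation theorem for arbitrary endpoints in $\R^d$. We first derive the identity of Chu, Miller and Sheehy from the first-order condition of one quadratic minimization. We then handle endpoints outside $P$ by placing one uniform grid around each. Apart from Dijkstra's algorithm, the only result we use without proof is the textbook construction of a Euclidean spanner. In fixed dimension the running time is $O(n\log n+\eps^{-O(d)}n)$.
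\end{abstract}

\section{Introduction}
\label{sec:intro}

In clustering and manifold learning, two points are often best regarded as close when the data provide a dense trail from one to the other, even if they are far apart in the ambient space. Given a finite set $P\subset\R^d$, whose elements we call \emph{sites}, there are two common ways to express this as a metric.

One way is discrete. We travel by hopping from site to site, and pay the square of the Euclidean length of each hop. Many short hops are then cheaper than one long hop. The cost of the cheapest trip is the \emph{edge-squared distance} $\sqdist$.

The other way is continuous. We may travel along any path $\gamma$ in $\R^d$, and at each point $z$ we pay at the rate $\dnn(z)=\min_{p\in P}|z-p|$. This defines the \emph{nearest neighbor length} and the \emph{nearest neighbor distance},
\[
\nnlen(\gamma)=\int_\gamma \dnn\,ds,
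\qquad
\nndist(x,y)=\inf_{\gamma\text{ from }x\text{ to }y}\nnlen(\gamma).
\]
Unlike $\sqdist$, the metric $\nndist$ is defined on all of $\R^d$, but it is an infimum over a continuum of curves.

The main theorem of Cohen et al.~\cite{CFMNSV} is that $\nndist$ can be $(1+\eps)$-approximated, between any two points of the space, in time $O(\eps^{-O(d)}n\log n)$, where $n=|P|$. This paper gives a simpler proof of that theorem.

\subsection{Overview}

Section~\ref{sec:sites} treats endpoints that are sites. The result is due to Chu, Miller and Sheehy~\cite{CMS}, and our contribution is the proof. We write down a potential function that grows at rate at most $4\dnn$ and that increases by at least $\sqdist(x,y)$ between $x$ and $y$. Each property takes a few lines to check.

\begin{theorem}
\label{thm:sites}
Let $P$ be a set of $n$ points in $\R^d$, and let $x,y\in P$. Then $\nndist(x,y)=\frac14\sqdist(x,y)$. For $0<\eps\le1$, this value can be $(1+\eps)$-approximated in time $O(n\log n+n\eps^{-d})$.
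\end{theorem}

Section~\ref{sec:scheme} treats arbitrary endpoints. The idea is that a path from $x$ that has covered Euclidean length $\dnn(x)/\eps$ can afford a detour to a site. So only its two ends need to be discretized, and one uniform grid suffices for each end.

\begin{theorem}
\label{thm:main}
Let $P$ be a set of $n\ge1$ points in $\R^d$, let $x,y\in\R^d$, and let $0<\eps<1$. A number between $\nndist(x,y)$ and $(1+\eps)\nndist(x,y)$ can be computed in time
\[
O\bigl(n\log n+n\eps^{-4d}+\eps^{-8d}\bigr).
\]
For $n\ge2$, this is $O(\eps^{-O(d)}n\log n)$.
\end{theorem}

Both algorithms are deterministic and run on a real RAM with square roots. We regard $d$ as fixed, and return to the dependence on $d$ in Section~\ref{subsec:time}. No assumption is made on the spread of $P$, that is, the ratio of its largest to its smallest distance.

\section{Related Work}
\label{sec:related}

\paragraph{Weighted Shortest Paths.}
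Metrics that favor dense regions were brought to semi-supervised learning by Sajama and Orlitsky~\cite{SO}, and graph versions with powers of Euclidean lengths were studied by Bijral et al.~\cite{BRS}. In computational geometry, rounding a path to a set of Steiner points is a standard technique for weighted shortest path problems; see, for example, \cite{AMS}. Our Lemma~\ref{lem:short} is an argument of this kind.

\paragraph{The Original Approximation Scheme.}
Cohen et al.~\cite{CFMNSV} prove that $\frac1{12}\sqdist\le\nndist\le\frac14\sqdist$ on $P$, which gives a $(3+\eps)$-approximation. Their $(1+\eps)$-approximation is a separate construction. Near each site it uses exact geodesics, obtained from a two-fold Riemann surface, and elsewhere it uses Steiner points from a refined well-spaced mesh. The mesh size depends on the spread, and this dependence is removed by an appeal to hierarchical meshes whose details are omitted. Their theorem is stated for any two points of the space, and their analysis is written for two sites. We keep their upper bound on $\nndist$ and their plan of searching a graph on sites and Steiner points. We need neither meshes nor exact geodesics.

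\paragraph{The Exact Identity.}
The closest earlier work is that of Chu, Miller and Sheehy~\cite{CMS}. Their identity, combined with a spanner, gives the simplest earlier proof we know for two sites. To prove it, they sort the sites by edge-squared distance from a source and map them to vertices of a box in $\R^n$. They extend this map to $\R^d$ by Kirszbraun's theorem~\cite{Kir}, show that the extension does not increase nearest neighbor lengths, and bound the length of a path in the box one coordinate at a time. Lemmas~\ref{lem:growth} and~\ref{lem:lower} replace all of these steps. The identity does not cover endpoints outside $P$. The paper~\cite{CMS} also has results that we do not revisit, including sparser spanners and an extension to unions of compact bodies.

\paragraph{Extension Theorems.}
Our potential is a known function in another setting. Wells~\cite{Wells} and Le~Gruyer~\cite{LeG} determined when prescribed values and gradients extend to a function with an $M$-Lipschitz gradient. Azagra, Le~Gruyer and Mudarra gave a formula for such an extension as a convex envelope (\cite[Theorem~3.4]{ALM1}, restated in~\cite{ALM2}). Our function $F$ is their formula, rewritten as a minimum over a simplex, for the values $\sqdist(x,\cdot)$, zero gradients, and $M=4$. The identity of~\cite{CMS} could therefore be deduced from these theorems, a connection we have not found in the literature. We do not use them, because the one inequality we need has a short direct proof. That proof uses an optimality condition on convex combinations, a device familiar from proofs of Kirszbraun's theorem~\cite{Sch,Min}.

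\section{Preliminaries}
\label{sec:prelim}

\subsection{Metrics}

A \emph{path} is a rectifiable curve, parameterized by arc length. The unqualified word \emph{length} means Euclidean length, and we call $\nnlen(\gamma)$ the $\dnn$-length of $\gamma$. By the triangle inequality, $|\dnn(u)-\dnn(v)|\le|u-v|$ for all $u,v\in\R^d$. For sites $x$ and $y$,
\[
\sqdist(x,y)=\min\sum_{i=1}^k|p_i-p_{i-1}|^2,
\]
where the minimum is over all sequences of sites $x=p_0,\dots,p_k=y$.

\subsection{Spanners}

We use the following standard result of Callahan and Kosaraju~\cite{CK93,CK95}; see also~\cite[Chapter~3]{HP}. It concerns only Euclidean distances.

\begin{theorem}[Euclidean spanners]
\label{thm:spanner}
Given $n$ points $P\subset\R^d$ and $0<\delta\le1$, one can compute in time $O(n\log n+n\delta^{-d})$ a graph $H$ on $P$ with $O(n\delta^{-d})$ edges, in which any two points $p,q$ are joined by a path of Euclidean length at most $(1+\delta)|p-q|$.
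\end{theorem}

We compute shortest paths in a graph $(V,E)$ with nonnegative weights by Dijkstra's algorithm, in time $O(|E|+|V|\log|V|)$~\cite{FT}.

\section{Nearest Neighbor Distance Between Sites}
\label{sec:sites}

This section proves Theorem~\ref{thm:sites}. We bound $\nndist$ from above by following segments, and from below by a potential.

\subsection{The Upper Bound}

Every graph in this paper will carry the edge weights
\[
w(u,v)=|u-v|\cdot\frac{\dnn(u)+\dnn(v)}2+\frac{|u-v|^2}4 .
\]
When $u$ and $v$ are sites, $w(u,v)=\frac14|u-v|^2$.

\begin{lemma}
\label{lem:upper}
For any $u,v\in\R^d$, the segment from $u$ to $v$ has $\dnn$-length at most $w(u,v)$. In particular, $\nndist(x,y)\le\frac14\sqdist(x,y)$ for all $x,y\in P$.
\end{lemma}

\begin{proof}
Let $L=|u-v|$. The half of the segment next to $u$ has $\dnn$-length at most
\[
\int_0^{L/2}(\dnn(u)+\tau)\,d\tau=\frac{L\,\dnn(u)}2+\frac{L^2}8 .
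\]
Add the same bound for the half next to $v$. For the second claim, sum over the hops of a sequence that attains $\sqdist(x,y)$.
\end{proof}

\subsection{The Lower Bound}

Fix a site $x$ and let $D(p)=\sqdist(x,p)$. Appending one hop to a sequence shows that
\begin{equation}
\label{eq:hop}
D(p)\le D(q)+|p-q|^2\qquad\text{for all }p,q\in P.
\end{equation}
For a point $z\in\R^d$ and a probability vector $\mu=(\mu_q)_{q\in P}$ with mean $m_\mu=\sum_q\mu_q\,q$, define
\[
\Phi(z,\mu)=|z-m_\mu|^2+\sum_{q\in P}\mu_q\bigl(D(q)+|z-q|^2\bigr),
\qquad
F(z)=\min_\mu\Phi(z,\mu).
\]
The minimum exists because the simplex is compact. The next lemma says that the potential $F$ grows at rate at most $4\dnn$. The reason is that the mean of a minimizing $\mu$ is at least as close to $z$ as any site.

\begin{lemma}
\label{lem:growth}
For all $z,e\in\R^d$, we have $F(z+e)\le F(z)+4\dnn(z)|e|+2|e|^2$.
\end{lemma}

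\begin{proof}
Translate coordinates so that $z=0$. Let $\mu$ minimize $\Phi(0,\cdot)$, let $m=m_\mu$, and let $p$ be a site nearest to $0$. Write $\mathbf 1_p$ for the unit mass at $p$. The derivative of $\Phi(0,(1-\tau)\mu+\tau\mathbf 1_p)$ at $\tau=0$ is nonnegative. Using~\eqref{eq:hop} in the second line, we get
\begin{align*}
0&\le2\ip{m}{p-m}+\sum_q\mu_q\bigl(D(p)-D(q)+|p|^2-|q|^2\bigr)\\
&\le2\ip{m}{p-m}+\sum_q\mu_q\bigl(2|p|^2-2\ip{p}{q}\bigr)\\
&=2|p|^2-2|m|^2 .
\end{align*}
Hence $|m|\le|p|=\dnn(0)$. Keeping the same $\mu$ and expanding the squares,
\[
F(e)\le\Phi(e,\mu)=\Phi(0,\mu)-4\ip{e}{m}+2|e|^2\le F(0)+4\dnn(0)|e|+2|e|^2 .\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:lower}
For all $x,y\in P$, we have $\nndist(x,y)\ge\frac14\sqdist(x,y)$.
\end{lemma}

\begin{proof}
We have $F(x)\le\Phi(x,\mathbf 1_x)=0$, and $F(y)\ge\min_q\bigl(D(q)+|y-q|^2\bigr)\ge D(y)$ by~\eqref{eq:hop}. Let $\gamma$ be a path of length $\lambda$ from $x$ to $y$. Summing Lemma~\ref{lem:growth} over the consecutive points $\gamma(i\lambda/k)$ gives
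\[
\sqdist(x,y)\le F(y)-F(x)\le4\sum_{i=0}^{k-1}\dnn\bigl(\gamma(i\lambda/k)\bigr)\frac\lambda k+\frac{2\lambda^2}k .
\]
As $k\to\infty$, the right side tends to $4\nnlen(\gamma)$.
\end{proof}

Now let $H$ be the spanner of Theorem~\ref{thm:spanner}, and let $\hdist$ be its shortest path distance under the weights $w$. That Euclidean spanners also serve for squared lengths is well known, and is used in~\cite{CFMNSV}.

\begin{corollary}
\label{cor:spanner}
For all $p,q\in P$, we have $\nndist(p,q)\le\hdist(p,q)\le(1+\delta)^2\nndist(p,q)$.
\end{corollary}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:upper}. For the second, take a sequence that attains $\sqdist(p,q)$. Replace each hop, of length $L$, by a path in $H$ whose edge lengths $L_j$ sum to at most $(1+\delta)L$. Since $\sum_jL_j^2\le(1+\delta)^2L^2$, we get $\hdist(p,q)\le\frac14(1+\delta)^2\sqdist(p,q)$. Now apply Lemma~\ref{lem:lower}.
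\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} give the identity in Theorem~\ref{thm:sites}. Running Dijkstra's algorithm on $H$ with $\delta=\eps/3$ gives the approximation.

\section{A $(1+\eps)$-Approximation Between Arbitrary Points}
\label{sec:scheme}

Fix $x,y\in\R^d$ and $0<\delta\le1$. Section~\ref{subsec:graph} adds a grid around each of $x$ and $y$ to the spanner. Section~\ref{subsec:short} shows that the grids approximate short paths, and Section~\ref{subsec:long} reduces a long path to two short paths and a path between sites. Section~\ref{subsec:time} bounds the running time.

\subsection{The Steiner Points and the Graph}
\label{subsec:graph}

For $a\in\{x,y\}$ we define a set $S_a$ of Steiner points that contains $a$. If $\dnn(a)=0$, let $S_a=\{a\}$. Otherwise put $h_a=\delta^3\dnn(a)/4$, and let $S_a$ consist of the points of the lattice $a+(h_a/\sqrt d)\,\mathbb Z^d$ within distance $2\dnn(a)/\delta+h_a$ of $a$. Then $|S_a|=O(\delta^{-4d})$. By rounding coordinates, every point within distance $2\dnn(a)/\delta$ of $a$ is within distance $h_a$ of $S_a$.

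\begin{definition}
Let $S=S_x\cup S_y$. The graph $\A$ has vertex set $P\cup S$. Its edges are those of the spanner $H$, together with all pairs of vertices at least one of which lies in $S$. The edge $uv$ has weight $w(u,v)$, and $\adist$ denotes shortest path distance in $\A$.
\end{definition}

\subsection{Discretizing a Short Path}
\label{subsec:short}

\begin{lemma}
\label{lem:short}
Let $a\in\{x,y\}$, and let $\gamma$ be a path of length $\lambda\le2\dnn(a)/\delta$ from $a$ to a vertex $b$ of $\A$. Then $\adist(a,b)\le(1+\delta)(1+8\delta)\,\nnlen(\gamma)$.
\end{lemma}

\begin{proof}
We may assume $\lambda>0$, so that $r=\dnn(a)>0$. Cut $\gamma$ into $k=\lceil\lambda/(\delta^2r)\rceil$ arcs of equal length $t=\lambda/k\le\delta^2r$, at points $a=z_0,\dots,z_k=b$. Put $g_0=a$ and $g_k=b$, and for $0<i<k$ choose $g_i\in S_a$ within distance $h_a$ of $z_i$. Such indices $i$ exist only if $k\ge2$, in which case $t\ge\delta^2r/2$ and so $h_a\le\delta t/2$. Thus $|g_i-z_i|\le\delta t/2$ for every $i$. Since $g_0,\dots,g_{k-1}\in S$, consecutive points $g_{i-1},g_i$ are equal or adjacent in $\A$.

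Let $\nu_i$ be the minimum of $\dnn$ on the $i$th arc. Both $\dnn(g_{i-1})$ and $\dnn(g_i)$ are at most $\nu_i+3t/2$, and $|g_{i-1}-g_i|\le(1+\delta)t\le2t$. Hence $w(g_{i-1},g_i)\le(1+\delta)\,t\,(\nu_i+2t)$. Since $\sum_it\nu_i\le\nnlen(\gamma)$ and $kt^2=\lambda t\le\delta^2r\lambda$, summing gives
\[
\adist(a,b)\le(1+\delta)\bigl(\nnlen(\gamma)+2\delta^2r\lambda\bigr).
\]
To bound the error term, note that $\delta\lambda/2\le\min(\lambda,r)$. The initial arc of that length shows
\[
\nnlen(\gamma)\ge\int_0^{\delta\lambda/2}(r-\tau)\,d\tau\ge\frac{\delta r\lambda}4 ,
\]
and so $2\delta^2r\lambda\le8\delta\,\nnlen(\gamma)$.
\end{proof}

\subsection{Routing a Long Path Through the Sites}
\label{subsec:long}

\begin{lemma}
\label{lem:graph}
We have $\nndist(x,y)\le\adist(x,y)\le(1+\delta)^2(1+8\delta)\,\nndist(x,y)$.
\end{lemma}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:upper}. For the second, assume by symmetry that $\dnn(x)\ge\dnn(y)$, and let $\gamma$ be any path from $x$ to $y$. It suffices to show $\adist(x,y)\le(1+\delta)^2(1+8\delta)\,\nnlen(\gamma)$. If $\gamma$ has length at most $2\dnn(x)/\delta$, this follows from Lemma~\ref{lem:short}.

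Otherwise, the initial arc $\gamma_x$ of length $\dnn(x)/\delta$ and the final arc $\gamma_y$ of length $\dnn(y)/\delta$ do not overlap. Let $u$ minimize $\dnn$ on $\gamma_x$, and let $p$ be a site nearest to $u$. Since $\dnn(u)\le\dnn(x)$,
\[
\nnlen(\gamma_x)\ge\dnn(u)\cdot\frac{\dnn(x)}\delta\ge\frac{\dnn(u)^2}\delta .
\]
The straight round trip from $u$ to $p$ and back has $\dnn$-length at most $2\int_0^{\dnn(u)}\tau\,d\tau=\dnn(u)^2$, which is at most $\delta\,\nnlen(\gamma_x)$. Choose a point $v$ on $\gamma_y$ and a site $q$ in the same way. Inserting both round trips into $\gamma$ gives a path $\gamma'$ that visits $x,p,q,y$ in this order and satisfies $\nnlen(\gamma')\le(1+\delta)\nnlen(\gamma)$.

Cut $\gamma'$ at these visits to $p$ and $q$. The first piece has length at most $\dnn(x)/\delta+\dnn(u)\le2\dnn(x)/\delta$, so Lemma~\ref{lem:short} applies to it. The lemma likewise applies to the last piece, reversed. The middle piece joins two sites, so by Corollary~\ref{cor:spanner}, $\adist(p,q)$ is at most $(1+\delta)^2$ times its $\dnn$-length. Adding the three bounds,
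\[
\adist(x,y)\le(1+\delta)(1+8\delta)\,\nnlen(\gamma')\le(1+\delta)^2(1+8\delta)\,\nnlen(\gamma).\qedhere
\]
\end{proof}

\subsection{Construction of the Graph}
\label{subsec:time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta=\eps/35$ and output $\adist(x,y)$. This is correct by Lemma~\ref{lem:graph}, because
\[
(1+\delta)^2(1+8\delta)=1+10\delta+17\delta^2+8\delta^3\le1+\eps .
\]
To build $\A$, compute $H$ by Theorem~\ref{thm:spanner}, find $\dnn(x)$ and $\dnn(y)$ by scanning $P$, and list the $O(\delta^{-4d})$ points of $S$. Then evaluate $\dnn$ on $S$ by brute force, in time $O(n|S|)$. Each edge weight now takes constant time. The graph has at most $n+|S|$ vertices and $O(n\delta^{-d}+n|S|+|S|^2)$ edges. Building it and running Dijkstra's algorithm therefore takes time $O(n\log n+n\delta^{-4d}+\delta^{-8d})$.
\end{proof}

\noindent\textbf{Remark.}
The factors that depend on $d$ can be kept singly exponential, as in the meshing steps of~\cite{CFMNSV}. The lattice cubes centered at the points of $S_a$ have disjoint interiors and lie in a ball of radius $(8\delta^{-4}+2)h_a$. The unit ball has volume at most $(2\pi e/d)^{d/2}$, so $|S_a|=2^{O(d)}\delta^{-4d}$. These points can be listed coordinate by coordinate, in time polynomial in $d$ per point. For $\delta\le1/2$, Har-Peled and Mendel~\cite{HPM} construct a $(1+\delta)$-spanner with $\delta^{-O(d)}n$ edges in expected time $2^{O(d)}n\log n+\delta^{-O(d)}n$. With that spanner as $H$, the whole algorithm meets the same expected bound, with absolute constants.

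\section{Discussion}
\label{sec:discussion}

Discretizing the whole space is difficult because $\dnn$ takes values at many scales. The proof above avoids this. The potential $F$ accounts exactly for all travel between sites, which leaves only the two scales $\dnn(x)$ and $\dnn(y)$. A shortest path in $\A$, drawn with straight segments, is also an explicit polygonal path whose $\dnn$-length is within a factor $1+\eps$ of optimal.

We have not tried to optimize the exponents of $\eps$. Between sites, the identity of Theorem~\ref{thm:sites} gives an exact algorithm that is polynomial in both $n$ and $d$. For other endpoints our grids have size exponential in $d$, and it would be interesting to know whether this can be avoided.

\end{document}
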